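\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bF}{\mathbf F}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HS}{\mathrm{HS}}

\title[A short proof of optimal Gaussian approximation]
{A short proof of optimal Gaussian approximation for complex Wiener--It\^o integrals}
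\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05, 60H05; Secondary 60H07, 60E10}
\keywords{Complex Wiener--It\^o integrals, characteristic functions, optimal fourth moment theorem, superconvergence, Sobolev norms}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Chen and Liu on the exact rate of Gaussian approximation for complex multiple Wiener--It\^o integrals in Sobolev norms and in the total variation, Kolmogorov and $1$-Wasserstein distances. An exact formula for the characteristic function of a chaos variable leads to one weighted pointwise estimate for the density. This estimate implies all the upper bounds and, by truncating polynomials, all the lower bounds. The required non-degeneracy is proved directly, by projecting the Malliavin derivative onto random directions. Only hypercontractivity and the basic rules of Malliavin calculus are assumed. In particular, neither the optimal theorem for real chaos vectors nor the superconvergence theorem is used.
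\end{abstract}
\maketitle

\section*{Notations}
\begin{center}
\begin{tabular}{@{}r p{0.72\textwidth}@{}}
$Z,\ W$ :& a complex isonormal process over $\mathfrak H$, and the real one over $\mathfrak K$ built from it.\\
$I_{p,q}(f)$ :& the complex multiple integral of bidegree $(p,q)$ with kernel $f$.\\
$\widetilde F$ :& the real vector $(\mathrm{Re}\,F,\mathrm{Im}\,F)$.\\
$\mathcal H_k,\ \Pi_k$ :& the $k$-th chaos of $W$ and the orthogonal projection onto it.\\
$\mathcal P_\ell$ :& the sum $\mathcal H_0\oplus\cdots\oplus\mathcal H_\ell$.\\
$D,\ L$ :& the Malliavin derivative and the Ornstein--Uhlenbeck generator.\\
$\|X\|_s$ :& the norm of $X$ in $L^s(\Omega)$.\\
$\kappa_4(X)$ :& $\E[X^4]-3(\E[X^2])^2$, for a centered real variable $X$.\\
$\phi_\Sigma$ :& the density of the Gaussian law $N_d(0,\Sigma)$.
\end{tabular}
\end{center}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

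Complex multiple integrals go back to It\^o \cite{Ito}. As in the real case \cite{NuPe}, their asymptotic normality is decided by moments of order at most four \cite{ChenLiu}. The speed of convergence is decided by the same moments. For one real multiple integral, it is the larger of the absolute third cumulant and the fourth cumulant. This was shown by Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} for smooth test functions, by Nourdin and Peccati \cite{NP15} in total variation, and by Ebina, Nourdin and Peccati \cite{ENP} in Sobolev norms. Chen \cite{Chen} treated real vectors and complex integrals for smooth test functions.

For a complex integral $F$, the part of the two cumulants is played by
\[
M_{\C}(F):=\max\bigl\{|\E[F^3]|,\ |\E[F^2\overline F]|,\ \Delta_{4,\C}(F)\bigr\},
\]
where $\Delta_{4,\C}(F):=\E|F|^4-2(\E|F|^2)^2-|\E[F^2]|^2$. Our purpose is to give a short and self-contained proof of the following theorem of Chen, Chen and Liu. The relation $a_n\asymp b_n$ means that $cb_n\le a_n\le Cb_n$ for all large $n$, with constants $0<c\le C<\infty$. The norms and distances are recalled in Section~\ref{sec:prelim}.

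\begin{theorem}[{\cite[Theorem~1.1]{CCLcomplex}}]\label{thm:main}
Let $p,q\ge0$ be integers with $p+q\ge2$, and let $F_n=I_{p,q}(f_n)$ with $f_n\in\mathfrak H^{\odot p}\otimes\mathfrak H^{\odot q}$. Suppose that $\Sigma_n:=\Cov(\widetilde F_n)$ tends to a positive definite matrix $\Sigma$ and that $\widetilde F_n$ tends in law to $N_2(0,\Sigma)$. Let $m\ge0$ be an integer and $r\in[1,\infty]$. Then, for $n$ large, $\widetilde F_n$ has a density $p_{F_n}\in W^{m,r}(\R^2)$, and for each $d_\ast\in\{d_{\mathrm{TV}},d_{\mathrm{Kol}},d_{\mathrm W}\}$,
\[
\|p_{F_n}-\phi_\Sigma\|_{W^{m,r}(\R^2)}
\asymp d_\ast\bigl(\widetilde F_n,N_2(0,\Sigma)\bigr)
\asymp M_{\C}(F_n)+\|\Sigma_n-\Sigma\|_{\HS},
\]
with constants depending only on $p,q,m,r$ and $\Sigma$.
\end{theorem}

The proof in \cite{CCLcomplex} has three layers. The first is the superconvergence theorem of Herry, Malicet and Poly \cite{HMP}, which provides negative moments of the Malliavin determinant. The second is the theorem for real vectors in \cite{CCLreal}. It uses Gaussian interpolation, weighted density formulas and estimates for iterated $\Gamma$-variables to obtain a fourth-order Edgeworth expansion with a remainder of smaller order. The third consists of a normalization of the covariance and a separation lemma, which prevents the covariance error from cancelling the Edgeworth terms. We replace all three layers by the following three arguments.

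First, we test the function $e^{\ii sX}$, for $X$ in a real chaos, against the chaos components of $\|DX\|^2$. This gives first-order differential equations in $s$ which can be solved explicitly. The result is an exact formula for $\E[e^{\ii X}]$ whose remainder is quadratic in $\|DX\|^2-\E\|DX\|^2$, and hence of order $\kappa_4(X)$ (Lemma~\ref{lem:identity}). A vector $\bF$ is handled by taking $X=t\cdot\bF$. No contractions of kernels appear, and no Malliavin matrix has to be inverted.

Second, we prove that characteristic functions decay at any prescribed polynomial rate when $\kappa_4$ is small (Proposition~\ref{prop:decay}). A random projection of $DX$ to $\R^\nu$ is usually an almost Gaussian vector in the preceding chaos. By induction it has a bounded density. Hence $\PP(\|DX\|\le\rho)\le C\rho^\nu$, and integration by parts gives the decay.

Third, the lower bounds follow from the upper bound. Let $\varepsilon$ be the claimed rate. The first two arguments give $|p_F(x)-\phi_\Sigma(x)|\le C\varepsilon(1+|x|)^{-7}$. By the definition of $\varepsilon$, some moment of $p_F-\phi_\Sigma$ of order at most four has modulus at least $c\varepsilon$. The pointwise bound allows us to cut off the corresponding monomial at a fixed radius, and this produces a test function for all the distances at once. We therefore need neither a remainder $o(\varepsilon)$ nor a separation lemma.

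These arguments build on earlier ideas. A differential equation for the characteristic function of a chaos variable was used by Nualart and Ortiz-Latorre \cite{NO}, and the spectral treatment of $\kappa_4$ is due to Ledoux \cite{Ledoux} and to Azmoodeh, Campese and Poly \cite{ACP}. The work closest to Lemma~\ref{lem:identity} is that of Mansanarez, Poly and Swan \cite{MPS}, extended to sums of chaoses in \cite{Man}. They obtain scalar Edgeworth expansions in total variation without contractions, by combining Stein's method with the inversion of polynomials in the one-dimensional Ornstein--Uhlenbeck operator. Lemma~\ref{lem:identity} is a Fourier counterpart of their first-order expansion, in which the inversion is an elementary integration.

Proposition~\ref{prop:decay} is, as a statement, a standard consequence of \cite[Theorem~3]{HMP}. The induction on the order and the compression by an independent Gaussian matrix also come from \cite{HMP}, where they serve to control spectral quantities of the Hessian $D^2X$. The simplification here is to compress $DX$ itself and to ask of the induction only a bounded density. Finally, Lemmas~\ref{lem:real} and~\ref{lem:moments} are versions of \cite[Theorem~3.3]{ChenLiu} and \cite[Lemmas~4.3 and~4.4]{Chen}. We include their short proofs.

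Section~\ref{sec:prelim} lists the definitions and the textbook facts that we use. Section~\ref{sec:main} proves the decay estimate, then the density bound and Theorem~\ref{thm:main}, and ends with the proofs of two auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{Ito,NPbook,Nualart}. We write $\N_0=\N\cup\{0\}$ and use multi-indices $\alpha\in\N_0^d$. The Hilbert--Schmidt norm of a matrix is $\|\cdot\|_{\HS}$, and $\|u\|_{W^{m,r}}:=\sum_{|\alpha|\le m}\|\partial^\alpha u\|_{L^r}$. Summing over ordered indices, as in \cite{CCLcomplex}, gives an equivalent norm. The distances $d_{\mathrm{TV}}$, $d_{\mathrm{Kol}}$ and $d_{\mathrm W}$ between random vectors $\bF$ and $\mathbf G$ are the suprema of $|\E[h(\bF)]-\E[h(\mathbf G)]|$ over, respectively, indicators of Borel sets, indicators of orthants $\prod_i(-\infty,x_i]$, and $1$-Lipschitz functions.

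\subsection{Complex chaoses and the associated real process}

Let $\mathfrak H$ be a complex separable Hilbert space and $Z$ a complex isonormal process over it. Thus $Z$ is a centered complex Gaussian family, linear in $h\in\mathfrak H$, with $\E[Z(h)Z(g)]=0$ and $\E[Z(h)\overline{Z(g)}]=\langle h,g\rangle_{\mathfrak H}$. Define the polynomials $J_{p,q}$ by
\begin{equation}\label{eq:generating}
\exp\bigl\{\zeta\overline z+\overline\zeta z-2|\zeta|^2\bigr\}
=\sum_{p,q\ge0}\frac{\overline\zeta^{\,p}\zeta^q}{p!\,q!}J_{p,q}(z),\qquad z,\zeta\in\C.
\end{equation}
By construction, the integrals $I_{p,q}(f)$ form the closed span in $L^2(\Omega;\C)$ of the variables $J_{p,q}(Z(h))$ with $\|h\|_{\mathfrak H}=\sqrt2$. We need nothing else about them.

Let $\mathfrak K\subset L^2(\Omega;\R)$ be the closed real span of the real and imaginary parts of the $Z(h)$. The inclusion map $W$ is a real isonormal process over $\mathfrak K$, and $\mathcal H_k$ denotes its $k$-th chaos.

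\begin{lemma}\label{lem:real}
If $F=I_{p,q}(f)$, then $\widetilde F\in(\mathcal H_{p+q})^2$.
\end{lemma}

\begin{proof}
If $\|h\|_{\mathfrak H}=\sqrt2$, then $Z(h)=\xi+\ii\eta$ with $\xi,\eta$ independent standard Gaussian variables. For $z=Z(h)$ and $\zeta=(a+\ii b)/2$, the left side of \eqref{eq:generating} is $e^{a\xi-a^2/2}e^{b\eta-b^2/2}$. Compare the terms of degree $k=p+q$ in $(a,b)$. This shows that $J_{p,q}(Z(h))$ is a complex linear combination of the Hermite products $H_j(\xi)H_{k-j}(\eta)$, which lie in $\mathcal H_k$. Now take closed spans.
\end{proof}

\subsection{Malliavin calculus on finite sums of chaoses}

Norms and inner products without subscript are those of $\mathfrak K$. Complex-valued variables are treated through their real and imaginary parts. We use the following facts; see \cite[Chapter~1]{Nualart} or \cite[Chapter~2]{NPbook}.

\begin{enumerate}[(a)]
\item One has $\mathcal P_\ell\,\mathcal P_{\ell'}\subset\mathcal P_{\ell+\ell'}$. By hypercontractivity, $\|P\|_s\le C_{\ell,s}\|P\|_2$ for $P\in\mathcal P_\ell$ and $1\le s<\infty$.
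\item The operator $L=-\sum_j j\,\Pi_j$ is self-adjoint. If $X\in\mathcal H_k$ with $k\ge1$, then $\langle DX,h\rangle\in\mathcal H_{k-1}$ for $h\in\mathfrak K$, and
\begin{equation}\label{eq:ibp}
\E\langle DX,DG\rangle=k\,\E[XG],\qquad G\in\mathbb D^{1,2}.
\end{equation}
\item Let $P_1,\dots,P_n\in\mathcal P_\ell$, and let $g$ be smooth, with all derivatives of polynomial growth. Then $G=g(P_1,\dots,P_n)$ is in the domains of $D$ and $L$, and
\[
DG=\sum_i\partial_ig\,DP_i,\qquad
LG=\sum_i\partial_ig\,LP_i+\sum_{i,j}\partial_i\partial_jg\,\langle DP_i,DP_j\rangle.
\]
\end{enumerate}
In particular, $2\langle DP,DQ\rangle=L(PQ)-PLQ-QLP$. Hence, for $P\in\mathcal P_\ell$ and $Q\in\mathcal P_{\ell'}$, both $PQ$ and $\langle DP,DQ\rangle$ belong to $\mathcal P_{\ell+\ell'}$, and
\begin{equation}\label{eq:algebra}
\|PQ\|_2+\|\langle DP,DQ\rangle\|_2\le C_{\ell,\ell'}\|P\|_2\|Q\|_2.
\end{equation}

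For $X\in\mathcal H_k$ with $k\ge1$, put
\[
Y=Y(X):=\frac1k\|DX\|^2-\E[X^2],\qquad Y_j=Y_j(X):=\Pi_jY.
\]
We recall the computation of \cite{ACP}. Since $2\|DX\|^2=(L+2k)X^2$,
\begin{equation}\label{eq:Yj}
Y=\sum_{j=1}^{2k-1}Y_j,\qquad Y_j=\Bigl(1-\frac j{2k}\Bigr)\Pi_j(X^2)\quad(1\le j\le 2k-1).
\end{equation}
Taking $G=X^3$ in \eqref{eq:ibp} then gives
\begin{equation}\label{eq:kappa}
\kappa_4(X)=3\E[X^2Y]=3\sum_{j=1}^{2k-1}\Bigl(1-\frac j{2k}\Bigr)\|\Pi_j(X^2)\|_2^2\ge3\|Y\|_2^2\ge0.
\end{equation}

\section{Fourier decay and optimal Gaussian approximation}\label{sec:main}

\subsection{Decay of weighted characteristic functions}

All the regularity that we need comes from the following scalar estimate.

\begin{proposition}\label{prop:decay}
For all $k,N\in\N$ there is $\delta_{k,N}\in(0,1]$ with the following property. If $X\in\mathcal H_k$ and $\kappa_4(X)\le\delta_{k,N}\|X\|_2^4$, then
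\begin{equation}\label{eq:decay}
\bigl|\E[Pe^{\ii sX}]\bigr|\le C_{k,N,\ell}\,\|P\|_2\,\bigl(1+s\|X\|_2\bigr)^{-N}
\end{equation}
for all $\ell\in\N_0$, $P\in\mathcal P_\ell$ and $s\ge0$.
\end{proposition}

\begin{proof}
By scaling we may assume that $\|X\|_2=1$, and it is enough to consider $s\ge1$. Set $\Gamma:=\|DX\|^2=k(1+Y)$.

\smallskip
\emph{Step 1: integration by parts.} We show that \eqref{eq:decay} follows from
\begin{equation}\label{eq:negative}
\E[\Gamma^{-4N}]\le C_{k,N}.
\end{equation}
For $n=0,2,\dots,2N-2$, apply \eqref{eq:ibp} to $G=P(\Gamma+\eta)^{-n-1}e^{\ii sX}$ and let $\eta\downarrow0$. By \eqref{eq:negative} and dominated convergence,
\[
\ii s\,\E\bigl[P\,\Gamma^{-n}e^{\ii sX}\bigr]=\E\bigl[(T_nP)\,\Gamma^{-n-2}e^{\ii sX}\bigr],
\]
where
\[
T_nP:=\Gamma\bigl(kXP-\langle DX,DP\rangle\bigr)+(n+1)P\langle DX,D\Gamma\rangle.
\]
By \eqref{eq:algebra}, $T_n$ maps $\mathcal P_\ell$ to $\mathcal P_{\ell+3k}$ and $\|T_nP\|_2\le C_{k,n,\ell}\|P\|_2$. After $N$ iterations, the Cauchy--Schwarz inequality gives
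\[
s^N\bigl|\E[Pe^{\ii sX}]\bigr|\le\|T_{2N-2}\cdots T_2T_0P\|_2\,\|\Gamma^{-2N}\|_2\le C_{k,N,\ell}\|P\|_2.
\]

We now argue by induction on $k$. If $k=1$, then $\Gamma=1$ and Step~1 applies. Let $k\ge2$, and assume the proposition at order $k-1$ for every exponent. Fix $N$, and put $\nu:=8N+1$ and $\delta':=\delta_{k-1,\nu+1}$. It remains to prove \eqref{eq:negative}.

\smallskip
\emph{Step 2: a random projection of $DX$.} Let $(e_i)$ be an orthonormal basis of $\mathfrak K$. On a second probability space $(\Omega',\PP')$, with expectation $\E'$, take a sequence $g=(g_i)$ of independent standard Gaussian vectors in $\R^\nu$. Define
\[
V:=\frac1{\sqrt k}\sum_i\langle DX,e_i\rangle\,g_i,
\]
an orthogonal series in $L^2(\Omega\times\Omega';\R^\nu)$. For almost every fixed $g$, the coordinates of $V$ lie in $\mathcal H_{k-1}$. For almost every fixed $\omega\in\Omega$, the law of $V$ under $\PP'$ is $N_\nu(0,(1+Y(\omega))I_\nu)$.

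With $g$ fixed, so that moments are taken over $\Omega$ only, set
\[
Q_g(\theta):=\kappa_4(\theta\cdot V)+3\bigl(\E[(\theta\cdot V)^2]-|\theta|^2\bigr)^2,\qquad\theta\in\R^\nu.
\]
This is a quartic form in $\theta$, and both summands are non-negative by \eqref{eq:kappa}. For $|\theta|=1$ it equals $\E[(\theta\cdot V)^4]-6\E[(\theta\cdot V)^2]+3$. Fubini's theorem and \eqref{eq:kappa} therefore give
\[
\E'[Q_g(\theta)]=\E\bigl[3(1+Y)^2-6(1+Y)+3\bigr]=3\E[Y^2]\le\kappa_4(X).
\]
Quartic forms on $\R^\nu$ make up a finite-dimensional space. So there is $A_\nu\ge1$ such that the maximum of any non-negative quartic form on the unit sphere is at most $A_\nu$ times its average. Choose $\delta_{k,N}:=\delta'/(16A_\nu)$. By Markov's inequality, the event
\[
\mathcal G:=\Bigl\{g:\ \max_{|\theta|=1}Q_g(\theta)\le\delta'/4\Bigr\}
\]
has $\PP'$-probability at least $3/4$.

\smallskip
\emph{Step 3: small balls.} Fix $g\in\mathcal G$. For every unit vector $\theta$ we have $\|\theta\cdot V\|_2^2\ge1/2$ and $\kappa_4(\theta\cdot V)\le\delta'/4\le\delta'\|\theta\cdot V\|_2^4$. The induction hypothesis with $P=1$ gives
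\[
\bigl|\E[e^{\ii t\cdot V}]\bigr|\le C_{k,N}(1+|t|)^{-\nu-1},\qquad t\in\R^\nu.
\]
By Fourier inversion, $V$ has under $\PP$ a density bounded by a constant that depends only on $k$ and $N$.

Now let $\rho>0$ and fix instead $\omega$ with $\Gamma(\omega)\le\rho$. Then $\E'|V|^2\le\nu\rho$, so $\PP'(|V|^2\le4\nu\rho)\ge3/4$. The intersection of this event with $\mathcal G$ has $\PP'$-probability at least $1/2$. Integrating in the two possible orders, we obtain
\[
\frac12\,\PP(\Gamma\le\rho)\le(\PP\otimes\PP')\bigl(g\in\mathcal G,\ |V|^2\le4\nu\rho\bigr)\le C_{k,N}\,\rho^{\nu/2}.
\]
Since $\nu/2>4N$, this proves \eqref{eq:negative}.
\end{proof}

\subsection{The optimal rate}

For $\bF=(F_1,\dots,F_d)\in(\mathcal H_k)^d$, we measure non-Gaussianity along one-dimensional projections:
\[
\mu(\bF):=\max_{|\theta|=1}\bigl|\E[(\theta\cdot\bF)^3]\bigr|+\max_{|\theta|=1}\kappa_4(\theta\cdot\bF).
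\]
We need two lemmas, both proved by direct computation in Subsection~\ref{subsec:aux}. The first compares $\mu$ with the complex moments.

\begin{lemma}\label{lem:moments}
If $F=I_{p,q}(f)$ with $p+q\ge1$, then $\frac18M_{\C}(F)\le\mu(\widetilde F)\le3M_{\C}(F)$.
\end{lemma}

The second is the exact formula announced in the introduction.

\begin{lemma}\label{lem:identity}
Let $k\ge1$, $X\in\mathcal H_k$ and $v=\E[X^2]$. Then
\begin{equation}\label{eq:identity}
\begin{aligned}
\E[e^{\ii X}]&=e^{-v/2}\Bigl(1-\frac{\ii}6\E[X^3]\Bigr)\\
&\quad+\sum_{j=1}^{2k-1}\int_0^1w_j(s)\,e^{-(1-s^2)v/2}\,\E\bigl[Y_jYe^{\ii sX}\bigr]\dd s,
\end{aligned}
\end{equation}
where the weights $w_j(s):=(s^{1-j/k}-s^3)/(2+j/k)$ are integrable on $(0,1)$.
\end{lemma}

Fix $d,k\in\N$, $m\in\N_0$ and $\lambda\in(0,1]$. In the next two statements and their proofs, all constants depend only on $d,k,m,\lambda$. Let $\Sigma$ be a symmetric $d\times d$ matrix with eigenvalues in $[\lambda,\lambda^{-1}]$, let $\bF\in(\mathcal H_k)^d$, and write
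\begin{equation}\label{eq:eps}
S:=\Cov(\bF),\qquad\varepsilon:=\mu(\bF)+\|S-\Sigma\|_{\HS}.
\end{equation}

\begin{proposition}\label{prop:pointwise}
There are $\varepsilon_0>0$ and $C<\infty$ such that, if $\varepsilon\le\varepsilon_0$, then $\bF$ has a density $p_{\bF}\in C^m(\R^d)$ and
\begin{equation}\label{eq:pointwise}
|\partial^\alpha(p_{\bF}-\phi_\Sigma)(x)|\le C\varepsilon\,(1+|x|)^{-m},\qquad x\in\R^d,\quad|\alpha|\le m.
\end{equation}
\end{proposition}

\begin{proof}
Put $N:=2m+d+5$ and $\varepsilon_0:=\lambda^2\delta_{k,N}/4$. Since $\varepsilon\le\lambda/2$, for all $t\in\R^d$ we have
\begin{equation}\label{eq:directions}
v(t):=t^\top St\ge\frac\lambda2|t|^2,\qquad
\kappa_4(t\cdot\bF)\le\varepsilon|t|^4\le\delta_{k,N}\,v(t)^2.
\end{equation}
Let $\psi(t):=\E[e^{\ii t\cdot\bF}]-e^{-t^\top\Sigma t/2}$. It suffices to prove that
\begin{equation}\label{eq:psi}
|\partial^\beta\psi(t)|\le C\varepsilon\,(1+|t|)^{-m-d-1},\qquad|\beta|\le m.
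\end{equation}
Indeed, Fourier inversion then gives a density of class $C^m$ with
\[
|x^\beta\partial^\alpha(p_{\bF}-\phi_\Sigma)(x)|\le\|\partial^\beta(t^\alpha\psi)\|_{L^1}\le C\varepsilon,\qquad|\alpha|,|\beta|\le m.
\]

By Lemma~\ref{lem:identity} with $X=t\cdot\bF$,
\[
\psi(t)=\bigl(e^{-v(t)/2}-e^{-t^\top\Sigma t/2}\bigr)-\frac\ii6\E[(t\cdot\bF)^3]\,e^{-v(t)/2}
+\sum_{j=1}^{2k-1}\int_0^1w_j(s)R_{j,s}(t)\dd s,
\]
where
\[
R_{j,s}(t):=\E\Bigl[Y_j(t\cdot\bF)\,Y(t\cdot\bF)\,e^{\ii st\cdot\bF-(1-s^2)v(t)/2}\Bigr].
\]
The first term equals
\[
-\frac12\,t^\top(S-\Sigma)t\int_0^1e^{-t^\top(sS+(1-s)\Sigma)t/2}\dd s.
\]
Thus the first two terms are polynomials with coefficients $O(\varepsilon)$, multiplied by uniformly non-degenerate Gaussian functions or by an average of these. Both satisfy the bound in \eqref{eq:psi}.

The map $t\mapsto Y(t\cdot\bF)$ is a quadratic form with coefficients in $\mathcal P_{2k}$. By \eqref{eq:kappa}, $\|Y(t\cdot\bF)\|_2\le\sqrt\varepsilon\,|t|^2$, so by polarization its coefficients have $L^2$ norm at most $C\sqrt\varepsilon$. The same holds for its projection $Y_j(t\cdot\bF)$. By \eqref{eq:algebra}, the product of the two is a quartic form whose coefficients lie in $\mathcal P_{4k}$ and have $L^2$ norm at most $C\varepsilon$. Differentiating the exponential in $t_a$ produces the factor $\ii sF_a-(1-s^2)(St)_a$. Hence, for $|\beta|\le m$, Leibniz's rule and \eqref{eq:algebra} give
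\[
\partial^\beta R_{j,s}(t)=e^{-(1-s^2)v(t)/2}\,\E\bigl[Pe^{\ii st\cdot\bF}\bigr],
\qquad\|P\|_2\le C\varepsilon(1+|t|)^{m+4},
\]
where $P$ depends on $j,s,t,\beta$ and has real and imaginary parts in $\mathcal P_{(m+4)k}$. By \eqref{eq:directions}, Proposition~\ref{prop:decay} applies to $t\cdot\bF$, and
\begin{align*}
|\partial^\beta R_{j,s}(t)|
&\le C\varepsilon\,(1+|t|)^{m+4}\,e^{-(1-s^2)\lambda|t|^2/4}\,(1+s|t|)^{-N}\\
&\le C\varepsilon\,(1+|t|)^{m+4-N}.
\end{align*}
The last step uses the Gaussian factor when $s\le1/2$ and the factor $(1+s|t|)^{-N}$ when $s\ge1/2$. Since $m+4-N=-m-d-1$ and the $w_j$ are integrable, \eqref{eq:psi} follows.
\end{proof}

The spatial weight in \eqref{eq:pointwise} makes this one-sided estimate yield two-sided bounds.

\begin{theorem}\label{thm:real}
There are $\varepsilon_0,c,C\in(0,\infty)$ with the following property. If $\varepsilon\le\varepsilon_0$ and $r\in[1,\infty]$, then $\bF$ has a density $p_{\bF}\in W^{m,r}(\R^d)$, and each of the quantities
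\[
\|p_{\bF}-\phi_\Sigma\|_{W^{m,r}(\R^d)},\qquad
d_\ast\bigl(\bF,N_d(0,\Sigma)\bigr),\quad d_\ast\in\{d_{\mathrm{TV}},d_{\mathrm{Kol}},d_{\mathrm W}\},
\]
lies between $c\varepsilon$ and $C\varepsilon$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:pointwise} with $\max\{m,d+5\}$ in place of $m$, and set $u:=p_{\bF}-\phi_\Sigma$. Then
\begin{equation}\label{eq:u}
|\partial^\alpha u(x)|\le C\varepsilon\,(1+|x|)^{-d-5},\qquad|\alpha|\le m.
\end{equation}
This gives $p_{\bF}\in W^{m,r}(\R^d)$ and all the upper bounds, because
\[
d_{\mathrm{Kol}}\le d_{\mathrm{TV}}=\frac12\int|u(x)|\dd x,\qquad
d_{\mathrm W}\le\int|x|\,|u(x)|\dd x.
\]

For the lower bounds, let $\Lambda:=\max_{|\alpha|\le4}\bigl|\int x^\alpha u(x)\dd x\bigr|$. The entries of $S-\Sigma$ and the third moments of $\bF$ are moments of $u$, so they are bounded by $\Lambda$. Moreover, $S$ is bounded, so for $|\theta|=1$,
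\[
\kappa_4(\theta\cdot\bF)=\int(\theta\cdot x)^4u(x)\dd x+3(\theta^\top\Sigma\theta)^2-3(\theta^\top S\theta)^2\le C\Lambda.
\]
Hence $\Lambda\ge c_1\varepsilon$ for a constant $c_1>0$. On the other hand, \eqref{eq:u} gives
\[
\int_{|x|>R}|x^\alpha u(x)|\dd x\le\frac{C_1\varepsilon}R,\qquad|\alpha|\le4,\quad R>0.
\]
Take $R:=2C_1/c_1$, and fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le R\}$. The finitely many functions $h_\alpha(x):=x^\alpha\chi(x)$, $|\alpha|\le4$, do not depend on $\bF$, and
\[
\max_{|\alpha|\le4}\Bigl|\int h_\alpha u\Bigr|\ge\frac{c_1}2\,\varepsilon.
\]
Finally, for $h\in C_c^\infty(\R^d)$ and $1/r+1/r'=1$, the number $|\int hu|$ is at most each of
\[
\|h\|_{L^{r'}}\|u\|_{L^r},\qquad
\operatorname{Lip}(h)\,d_{\mathrm W},\qquad
\|\partial_1\cdots\partial_dh\|_{L^1}\,d_{\mathrm{Kol}}.
\]
The third bound follows from Fubini's theorem and the identity
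\[
h(y)=(-1)^d\int\mathbf 1_{\{y_1\le x_1,\dots,y_d\le x_d\}}\,\partial_1\cdots\partial_dh(x)\dd x.
\]
Since $\|h\|_{L^{r'}}\le\|h\|_{L^1}+\|h\|_{L^\infty}$ and $d_{\mathrm{TV}}\ge d_{\mathrm{Kol}}$, all the lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:real}, $\widetilde F_n\in(\mathcal H_{p+q})^2$. The sequence is bounded in $L^2$, hence in $L^5$ by hypercontractivity. As it converges in law, its moments of order at most four tend to those of $N_2(0,\Sigma)$. Therefore
\[
\varepsilon_n:=\mu(\widetilde F_n)+\|\Sigma_n-\Sigma\|_{\HS}\to0.
\]
For large $n$, Theorem~\ref{thm:real} applies with $d=2$, $k=p+q$ and $\lambda$ determined by $\Sigma$. By Lemma~\ref{lem:moments}, $\varepsilon_n\asymp M_{\C}(F_n)+\|\Sigma_n-\Sigma\|_{\HS}$.
\end{proof}

\begin{remark}
The constants in Theorem~\ref{thm:real} depend on $\Sigma$ only through $\lambda$. One may therefore also take $\Sigma_n$ as the target covariance. This recovers the covariance-matched result of \cite{CCLcomplex}: under the assumptions of Theorem~\ref{thm:main},
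\[
\|p_{F_n}-\phi_{\Sigma_n}\|_{W^{m,r}(\R^2)}\asymp d_\ast\bigl(\widetilde F_n,N_2(0,\Sigma_n)\bigr)\asymp M_{\C}(F_n).
\]
\end{remark}

\subsection{Auxiliary computations for the optimal rate}\label{subsec:aux}

The two remaining proofs use only Section~\ref{sec:prelim}.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
The projections of $\widetilde F$ on unit vectors are the variables $X_\vartheta:=\mathrm{Re}(e^{-\ii\vartheta}F)$, $\vartheta\in[0,2\pi]$. Expanding powers of $(e^{-\ii\vartheta}F+e^{\ii\vartheta}\overline F)/2$ gives
\begin{align*}
\E[X_\vartheta^2]&=\tfrac12\E|F|^2+\tfrac12\mathrm{Re}\bigl(e^{-2\ii\vartheta}\E[F^2]\bigr),\\
\E[X_\vartheta^3]&=\tfrac14\mathrm{Re}\bigl(e^{-3\ii\vartheta}\E[F^3]+3e^{-\ii\vartheta}\E[F^2\overline F]\bigr).
\end{align*}
Let $B:=\max\{|\E[F^3]|,|\E[F^2\overline F]|\}$. The supremum norm of a function dominates its Fourier coefficients, so
\[
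\tfrac18B\le\max_\vartheta|\E[X_\vartheta^3]|\le B.
\]
The mean of $\E[X_\vartheta^4]$ over $\vartheta$ is $\frac38\E|F|^4$. Hence the mean of $\kappa_4(X_\vartheta)$ is
\[
\tfrac38\E|F|^4-3\Bigl(\tfrac14(\E|F|^2)^2+\tfrac18|\E[F^2]|^2\Bigr)=\tfrac38\Delta_{4,\C}(F).
\]
The function $\vartheta\mapsto\kappa_4(X_\vartheta)$ is a trigonometric polynomial with frequencies $0,\pm2,\pm4$. It is non-negative by Lemma~\ref{lem:real} and \eqref{eq:kappa}, so each of its five Fourier coefficients is bounded in modulus by its mean. Thus
\[
\tfrac38\Delta_{4,\C}(F)\le\max_\vartheta\kappa_4(X_\vartheta)\le\tfrac{15}8\Delta_{4,\C}(F).
\]
Adding the two comparisons proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Let $\mathcal E_s:=\exp\{\ii sX+s^2v/2\}$. Since $LX=-kX$ and $\|DX\|^2=k(v+Y)$, the chain rule for $L$ gives
\begin{equation}\label{eq:LE}
-\frac1kL\mathcal E_s=\bigl(\ii sX+s^2v+s^2Y\bigr)\mathcal E_s
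=s\,\partial_s\mathcal E_s+s^2Y\mathcal E_s.
\end{equation}
We test this equation against the eigenfunctions $1$ and $Y_j$ of $L$. Put $U_j(s):=\E[Y_j\mathcal E_s]$. Taking expectations in \eqref{eq:LE} gives $\partial_s\E[\mathcal E_s]=-s\sum_jU_j(s)$, so
\begin{equation}\label{eq:first}
\E[\mathcal E_1]=1-\sum_{j=1}^{2k-1}\int_0^1\tau\,U_j(\tau)\dd\tau.
\end{equation}
Now fix $j$ and write $a:=j/k\in(0,2)$. Multiply \eqref{eq:LE} by $Y_j$ and take expectations. As $L$ is self-adjoint and $LY_j=-jY_j$, we get $aU_j=sU_j'+s^2\E[Y_jY\mathcal E_s]$. Equivalently,
\[
\bigl(s^{-a}U_j(s)\bigr)'=-s^{1-a}\,\E[Y_jY\mathcal E_s],\qquad s>0.
\]
Since $\E[Y_j]=0$, Taylor's formula gives $U_j(s)=\ii s\,\E[XY_j]+O(s^2)$. By \eqref{eq:Yj}, $\E[XY_j]$ equals $\frac12\E[X^3]$ if $j=k$, in which case $a=1$, and vanishes otherwise. Because $a<2$, it follows that $s^{-a}U_j(s)\to\frac\ii2\E[X^3]\mathbf 1_{\{j=k\}}$ as $s\downarrow0$, and that $s^{1-a}$ is integrable at $0$. Therefore
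\[
U_j(\tau)=\frac{\ii\tau}2\E[X^3]\,\mathbf 1_{\{j=k\}}-\tau^a\int_0^\tau s^{1-a}\,\E[Y_jY\mathcal E_s]\dd s.
\]
Insert this in \eqref{eq:first} and exchange the integrals, using $s^{1-a}\int_s^1\tau^{1+a}\dd\tau=w_j(s)$. The result is
\[
\E[\mathcal E_1]=1-\frac\ii6\E[X^3]+\sum_{j=1}^{2k-1}\int_0^1w_j(s)\,\E[Y_jY\mathcal E_s]\dd s.
\]
Multiplying by $e^{-v/2}$ gives \eqref{eq:identity}.
\end{proof}

\end{document}
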